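\documentclass[aps,10pt,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Limits of Flow Optimisation for Tensor Bases in Functional Approaches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functional computations simplify greatly if there is a tensor basis in which a few dressings obey closed flow equations. We determine when this is possible for four-point vertices in four dimensions. For point-like interactions of $N\geq3$ massless Weyl fermions at zero chemical potential, with arbitrary internal symmetry, no basis decouples any subset of channels, even in one direction, unless one specific loop weight vanishes. Spatial regulators at zero temperature realise this exception, and we classify its closed subsystems. In the Lorentz-invariant vacuum, the residual mixing is at least of order $1/N$ in every basis, and this order is attained in QCD. For fully momentum-dependent vertices, at any temperature and density, a closed subsystem has to determine all components that couple to the propagators. In particular, the transverse sector is the smallest closed subsystem of the Landau-gauge four-gluon vertex.
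\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The functional renormalisation group (fRG) turns a quantum field theory into coupled equations for the dressings of its vertices~\cite{Wetterich}, see \cite{Dupuis,BraunReview} for reviews. The number of dressings grows quickly with the number of legs. Most applications therefore keep only part of a tensor basis, and their accuracy depends on how strongly the discarded tensors feed into the retained ones.

The four-quark vertex of Quantum Chromodynamics (QCD) is a good example. For two massless flavours in a medium, it has ten channels already in the point-like limit~\cite{BLP2}. The scalar-pseudoscalar channel dominates in the vacuum~\cite{Mitter}, while several channels compete at large density. This has motivated Fierz-complete studies, see e.g.~\cite{GJW,BLP1,BLP2,Wang}.

Braun, Gei{\ss}el, Pawlowski, Sattler and Wink~\cite{Juggling} proposed to choose the basis such that the flow equations are disentangled as far as possible, which they call flow optimisation. They argued against a complete diagonalisation on the grounds that nothing enforces Aberth's conditions for diagonalising a Cartesian tensor~\cite{Aberth}. They then set a weaker goal: a set of dominant channels which may feed into the others, but is as independent of them as possible. They also asked whether the closure of the transverse sector in the Landau gauge~\cite{FMP,Cyrol} has counterparts in other systems. Their argument does not decide any given theory, and it covers neither non-orthogonal transformations nor partial or one-way decoupling.

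Here we settle the existence of closed subsystems for four-point vertices. Our language is the non-associative algebra of a quadratic differential equation, which is due to Markus~\cite{Markus} and was applied to scalar field theories by Michel~\cite{Michel}. The closest earlier work is that of Flodgren and Sundborg~\cite{FS1,FS2}. They identified closed subsystems with quotients by ideals, and found in an adjoint scalar model that ideals appear at large $N$ but not at finite $N$. We determine the ideals of four-fermion flows for all symmetry groups at once, bound the mixing that remains in the best basis, and treat momentum-dependent vertices. None of the proofs needs an explicit Fierz-complete basis.

In Section~\ref{sec:general}, we define closed subsystems and explain the strategy with two couplings. Section~\ref{sec:pointlike} sets up the point-like four-fermion flow, and Section~\ref{sec:optimisation} contains the classification, the bound and their application to QCD. Momentum-dependent vertices are the subject of Section~\ref{sec:momenta}. We summarise in Section~\ref{sec:conclusions}, and defer an eigenvalue computation to Appendix~\ref{app:spectrum}.

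\section{Closed subsystems and the algebra of the flow}
\label{sec:general}

We first give a basis-independent form of the problem and then illustrate it.

\subsection{Preliminaries}
\label{sec:preliminaries}

Let $\cA$ be the space of four-point vertices allowed by the symmetries. We regard the propagators and all other vertices as given. With $t=\ln(k/\Lambda)$, the flow of $\lambda\in\cA$ has the form
\begin{equation}\label{eq:flow}
 \partial_t\lambda=J+B\lambda+\lambda\circ\lambda\,.
\end{equation}
In QCD, $J$ contains the box diagrams and $B\lambda$ the triangles. The fish diagrams define the commutative bilinear product $\circ$. Its structure constants are, up to a factor, the tensor $D_{ijk}$ of \cite{Juggling}. We write $L_xy=x\circ y$.

Split a basis into retained and discarded elements, and let $I$ be the span of the latter. We call the retained dressings a \textit{closed subsystem} if their flow does not depend on the discarded dressings, for arbitrary values of all dressings. This must hold for each degree in $\lambda$ separately. Hence $2x\circ\lambda+x\circ x\in I$ for all $x\in I$ and $\lambda\in\cA$, which gives
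\begin{equation}\label{eq:ideal}
 I\circ\cA\subseteq I\,.
\end{equation}
Thus $I$ is an ideal, as in \cite{FS2}. The condition is also sufficient if $B$ is a multiple of the identity, as in point-like Nambu--Jona-Lasinio (NJL) models. We call $\cA$ \textit{simple} if its only ideals are $0$ and $\cA$. In that case, no basis has a non-empty proper closed subsystem.

A $k$-dependent change of basis only adds a linear term to \eqref{eq:flow}, so it cannot evade \eqref{eq:ideal} at any scale. Unless stated otherwise we allow complex couplings. This covers real ones, since a real ideal can be complexified.

Closed subsystems should be distinguished from the invariant subspaces studied in \cite{GGJ}. There, certain couplings remain zero if they vanish initially, but they may well affect the others once they are generated.

\subsection{A simple example}
\label{sec:example}

Consider $\partial_t\lambda_1=\lambda_1^2+\lambda_2^2$ and $\partial_t\lambda_2=2c\lambda_1\lambda_2$, that is,
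\begin{equation}
 e_1\circ e_1=e_2\circ e_2=e_1\,,\qquad e_1\circ e_2=c\,e_2\,.
\end{equation}
For $c=1$ the combinations $\lambda_1\pm\lambda_2$ decouple, and for $c=0$ the flow of $\lambda_2$ is closed. For all other $c$, an ideal $I\neq0$ is the whole space, as we see in three steps:
\begin{enumerate}
 \item Multiplying a non-zero element of $I$ by $e_1$ or $e_2$ gives an element of $I$ with a component along $e_1$.
 \item The eigenvalue $1$ of $L_{e_1}$ is non-degenerate. A polynomial in $L_{e_1}$ isolates this component, so $e_1\in I$.
 \item The map $L_{e_1}$ is invertible, so $I\supseteq e_1\circ\cA=\cA$.
\end{enumerate}
For four-fermion flows, the role of $e_1$ will be played by channels that no internal symmetry can forbid.

\section{Point-like four-fermion vertices}
\label{sec:pointlike}

In this section, we derive the product $\circ$ for massless fermions at zero chemical potential and any temperature. We then compute the action of two universal channels on all others.

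\subsection{Vertices, symmetries and the loop kernel}

We write all fermions as $N\geq3$ left-handed Weyl fields $\psi$. For QCD, $N=2N_cN_f$. The components of $\psi$ and $\psi^\dagger$ span a space $V=V_+\oplus V_-$ of dimension $4N$. The charge $Q$ equals $\pm1$ on $V_\pm$; for Dirac fermions it is the axial charge. It commutes with the spin generators $S_r$, which obey $S_rS_r=3/4$.

Transposition and reality refer to the basis $(\psi+\psi^\dagger)/\sqrt2$, $(\psi-\psi^\dagger)/(\imag\sqrt2)$. In this basis $Q$ and $S_r$ are imaginary and antisymmetric, and the matrices $\alpha_r=2QS_r$ in the kinetic term are real and symmetric.

A point-like vertex is a totally antisymmetric tensor $x_{abcd}$, so all Fierz identities are built in. We also read $x$ as a symmetric matrix on the space of pairs $\Lambda^2V$. The bilinear form
\begin{equation}
 \ip{x}{y}=x_{abcd}\,y_{abcd}=\Tr(xy)
\end{equation}
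is positive definite on real tensors. The rotationally invariant vertices form a space $W=W_0\oplus W_2\oplus W_4$, where $W_n$ has total charge $\pm n$.

The symmetry group $\cG$ may be any compact group of real orthogonal matrices that commute with $S_r$ and map $Q$ to $\pm Q$. This includes every closed subgroup of $U(N)$, as well as charge conjugation and parity. Euclidean time reflection acts as such a matrix times $\imag$, and this factor drops out of quartic vertices. The Fierz-complete space of vertices is the invariant subspace
\begin{equation}
 \cA=W^{\cG}=\cA_0\oplus\cA_2\oplus\cA_4\,.
\end{equation}
It is spanned by real tensors, so $\ip{\cdot}{\cdot}$ is non-degenerate on it.

The regularised propagator is $G(p)=(\imag\omega+\vec\alpha\cdot\vec\varepsilon\,)^{-1}$. Here $\omega$ and $\vec\varepsilon$ are $p_0$ and $\vec p$, each multiplied by a real function of $p_0^2$, $\vec p^{\,2}$ and $k$. This covers the usual covariant and spatial regulators. At vanishing external momenta, the fish diagram contains $\tilde\partial_t\int_pG(p)\otimes G(-p)$, where $\tilde\partial_t$ acts on the regulator and $\int_p$ includes the Matsubara sum. The angular average gives the kernel
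\begin{equation}\label{eq:kernel}
 K=\kappa_0-\kappa_1\,\alpha_r\otimes\alpha_r=\kappa_0-\kappa_1\tau\eta\,,
 \qquad \tau=Q\otimes Q\,,\qquad \eta=4S_r\otimes S_r\,,
\end{equation}
with the weights
\begin{equation}
 \kappa_0=\tilde\partial_t\int_p\frac{\omega^2}{(\omega^2+\varepsilon^2)^2}\,,\qquad
 \kappa_1=\frac13\,\tilde\partial_t\int_p\frac{\varepsilon^2}{(\omega^2+\varepsilon^2)^2}\,.
\end{equation}
We have $\tau=1$ on pairs of equal charge and $\tau=-1$ on neutral pairs. Moreover, $\eta=-3$ on pairs of spin zero and $\eta=1$ on pairs of spin one. After absorbing a numerical factor in the normalisation of $\lambda$, the sum of all fish diagrams is
\begin{equation}\label{eq:product}
 x\circ y=6\Alt(xKy)\,,
\end{equation}
where $\Alt$ is the projector onto totally antisymmetric tensors.

The decisive quantity will be the eigenvalue of $K$ on neutral pairs of spin zero, i.e.\ the weight of the density bubble,
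\begin{equation}
 \delta=\kappa_0-3\kappa_1\,.
\end{equation}
A covariant regulator at $T=0$ has $\kappa_0=\kappa_1$, and so $\delta\neq0$. A spatial regulator has $\omega=p_0$, and the frequency sum yields
\begin{equation}\label{eq:deltaSpatial}
 \delta=\tilde\partial_t\int\frac{d^3p}{(2\pi)^3}\,\frac{1}{4T\cosh^2(\varepsilon/2T)}\,.
\end{equation}
If $\varepsilon$ increases with $k$, this is strictly negative for all $T>0$. It vanishes at $T=0$.

\subsection{Two universal channels}
\label{sec:universal}

Antisymmetric matrices $X,Y$ on $V$ represent fermion bilinears. Up to a constant, their product is the vertex that acts on $\Lambda^2V$ as
\begin{equation}\label{eq:wedge}
 X\wedge Y=\tfrac12\big(X\otimes Y+Y\otimes X\big)-\tfrac14\big(|X\rangle\langle Y|+|Y\rangle\langle X|\big)\,,
\end{equation}
with $\langle X|Y\rangle=X_{ab}Y_{ab}$. Indeed, $X\wedge X$ has the components $-\frac12(X_{ab}X_{cd}-X_{ac}X_{bd}+X_{ad}X_{bc})$. The squares of the charge density $\psi^\dagger\psi$ and of the spin density $\psi^\dagger\sigma_r\psi$ are therefore
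\begin{equation}\label{eq:uv}
 u=Q\wedge Q=\tau+2NP_0\,,\qquad v=4S_r\wedge S_r=\eta+2NP_1\,.
\end{equation}
Here $P_j$ projects onto the $U(N)$-invariant pairs of spin $j$. Both channels belong to $\cA$ for every $\cG$, and they span the space $\Sigma$ of $U(N)$-invariant elements of $W$.

For an operator $h$ on pairs, let $\hat h=\sum_{m<m'}h_{mm'}$ be the sum over the six pairs of legs. For an operator on $V$, the hat denotes the sum over the four legs. Equation~\eqref{eq:product} then reads $L_x=\widehat{xK}$. With $\eta^2=3-2\eta$ we find
\begin{equation}
 uK=\kappa_0\tau-\kappa_1\eta+2\delta NP_0\,,\qquad
 vK=\kappa_0\eta-\kappa_1\tau(3-2\eta)+2(\kappa_0+\kappa_1)NP_1\,.
\end{equation}
In particular, $L_u$ and $L_v$ are real, symmetric and $U(N)$-invariant.

On $W_n$ we have $\hat\tau=(n^2-4)/2$ and, as the total spin is zero, $\hat\eta=-6$. Moreover, $\widehat{\tau\eta}$ equals $6$ plus twice the sum of $\eta$ over pairs of equal charge. This gives $-6$ on $W_4$. It gives $0$ on $W_2$, where the three legs of equal charge carry spin $1/2$. In $W_0$, the two pairs of equal charge have a common spin $j=0,1$, which fixes their flavour symmetry,
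\begin{equation}\label{eq:W0}
 W_0=W_0^{(0)}\oplus W_0^{(1)}\simeq\End(\mathrm{Sym}^2\mathbb C^N)\oplus\End(\Lambda^2\mathbb C^N)\,.
\end{equation}
There $\widehat{\tau\eta}=16j-6$. With $E_0=N\hat P_0$ and $E_1=N\hat P_1$, we arrive at
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & L_u & L_v\\ \hline
 W_0 & 2\delta(E_0-1) & -6\kappa_0+(32j-6)\kappa_1+2(\kappa_0+\kappa_1)E_1\\
 W_2 & 6\kappa_1+2\delta E_0 & -6\kappa_0+2(\kappa_0+\kappa_1)E_1\\
 W_4 & 6(\kappa_0+\kappa_1) & -6(\kappa_0+5\kappa_1)
\end{array}
\end{equation}
Each summand in \eqref{eq:W0} consists of a traceless representation of $U(N)$, an adjoint and a singlet. The traceless part of $W_0^{(1)}$ is absent for $N=3$. In Appendix~\ref{app:spectrum} we show:
\begin{enumerate}
 \item[(E1)] On $W_0$, the eigenvalues of $E_0$ are $0$, $N-1$ and $2N-1$. The second belongs to one copy of the adjoint, and the third only to $u$.
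 \item[(E2)] On $W_2$, the operators $E_0,E_1$ commute, with joint eigenvalues $(0,0)$, $(N-1,0)$ and $(0,N+1)$.
 \item[(E3)] Both operators vanish on the traceless parts of $W_0$. On the adjoint and the singlet, $E_0+E_1$ equals $N+2$ and $2N+2$ in $W_0^{(0)}$, and $N-2$ and $2N-2$ in $W_0^{(1)}$.
\end{enumerate}

For neutral vertices, two of the six pairs of legs have $\tau=1$, so $\ip{x}{y}$ is three times the trace over this block. The block contains $N(N+1)$ states of spin zero and $3N(N-1)$ of spin one. Hence
\begin{equation}\label{eq:norms}
 \ip{u}{u}=6N(2N-1)\,,\qquad\ip{u}{v}=-18N\,,\qquad
 \ip{s}{s}=3N(N+1)\quad\text{for}\quad s=\tfrac14(u-v)\,.
\end{equation}
The vertex $s$ is the singlet in $W_0^{(0)}$, i.e.\ the Lorentz-invariant Thirring interaction. By (E1) and \eqref{eq:norms} we have $E_0v=-3u$, and thus
\begin{equation}\label{eq:uuuv}
 u\circ u=4\delta(N-1)\,u\,,\qquad u\circ v=-2\delta\,(v+3u)\,.
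\end{equation}

We also need the component of an arbitrary product along $z\in\Sigma$. A vertex $x\in W$ commutes with $\eta$, because its two pairs carry the same spin. It commutes with $\tau$ if $x\in W_0\oplus W_4$, and anticommutes with $\tau$ if $x\in W_2$. Moving $K$ past $x$ in $\ip{z}{x\circ y}=6\Tr(zxKy)$ gives
\begin{equation}\label{eq:M}
 \ip{z}{x\circ y}=\ip{M_zx}{y}\,,\qquad
 M_z=\begin{cases}L_z&\text{on }W_0\oplus W_4\,,\\ L_z\big|_{\kappa_1\to-\kappa_1}&\text{on }W_2\,.\end{cases}
\end{equation}
The same argument shows that $\ip{z}{x\circ y}$ is totally symmetric for $x,y,z\in W_0\oplus W_4$. This is the counterpart of a well-known property of scalar theories~\cite{WallaceZia,Michel}, and it serves here only as a tool.

\section{Flow optimisation}
\label{sec:optimisation}

We now determine the ideals, first for $\delta\neq0$ and then for $\delta=0$. Afterwards we include chemical potentials and masses, bound the residual mixing, and specialise to QCD.

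\subsection{Absence of closed subsystems}

In the vacuum with a covariant regulator, $\kappa_0=\kappa_1=\kappa$, and the flow can be restricted to the Lorentz-invariant vertices $\cA_{\rm vac}=\cA\cap(W_0^{(0)}\oplus W_4)$.

\begin{theorem}\label{thm:simple}
Let $N\geq3$, and let $\cG$ be arbitrary.
\begin{enumerate}
 \item[(a)] For $\kappa_0=\kappa_1\neq0$, the algebra $\cA_{\rm vac}$ is simple.
 \item[(b)] For $\delta\neq0$, the algebra $\cA$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:table}, $L_s$ equals $12\kappa$ on $W_4$ and $\kappa(4-E_0-E_1)$ on $W_0^{(0)}$. With (E3), its eigenvalues are
\begin{equation}\label{eq:vacuumSpectrum}
 12\kappa\ \ (W_4)\,,\qquad 4\kappa\ \ (\text{traceless})\,,\qquad
 (2-N)\kappa\ \ (\text{adjoint})\,,\qquad(2-2N)\kappa\ \ (s)\,.
\end{equation}
None of them vanishes, and the last one is non-degenerate. Let $x\neq0$ lie in an ideal $I$. Since $L_sx\neq0$, Eq.~\eqref{eq:M} provides $y\in\cA_{\rm vac}$ with $\ip{s}{x\circ y}\neq0$. The spectral projector onto $s$ is a polynomial in $L_s$ and preserves $I$. Hence $s\in I$, and $I\supseteq L_s\cA_{\rm vac}=\cA_{\rm vac}$.

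(b) We first show that $L_u$ and $L_v$ have no common null vector. On $W_0$, the eigenvalues of $L_u$ are $2\delta$ times $-1$, $N-2$ and $2N-2$, and none vanishes. On $W_4$, both operators vanish only if $K=0$. On $W_2$, we go through the three cases of (E2). In the first, $(L_u,L_v)=(6\kappa_1,-6\kappa_0)$. In the second, $L_v=0$ forces $\kappa_0=0$, and then $L_u=-6\kappa_1(N-2)\neq0$. In the third, $L_u=0$ forces $\kappa_1=0$, and then $L_v=2\kappa_0(N-2)\neq0$. On $W_2$ we have only used $(\kappa_0,\kappa_1)\neq(0,0)$, so $M_u$ and $M_v$ have no common null vector either.

Next consider $C=[L_u,L_v]$. It vanishes on $W_2\oplus W_4$, and it preserves $\Sigma$ and $\Sigma^\perp$. By \eqref{eq:uuuv}, $u$ spans an eigenspace of $L_u|_\Sigma$ but is not an eigenvector of $L_v$. Hence $C|_\Sigma$ is non-zero. Being antisymmetric, it is a multiple of the rotation of the plane $\Sigma$ by a right angle.

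Now let $x\neq0$ lie in an ideal $I$. One of $M_ux$ and $M_vx$ is non-zero. By \eqref{eq:M}, some $w=x\circ y\in I$ has a non-zero projection onto $\Sigma$. Replacing $w$ by $Cw$ if necessary, we have $\ip{u}{w}\neq0$. Apply the spectral projector of $L_u$ for the eigenvalue $4\delta(N-1)$. By (E1), the result is a non-zero multiple of $u$ plus an element of $W_2\oplus W_4$. The operator $C^2$ removes the latter and rescales $u$, so $u\in I$. Equation~\eqref{eq:uuuv} then gives $v\in I$.

Finally, $I$ contains $L_u\cA+L_v\cA$. The orthogonal complement of this space in $\cA$ consists of common null vectors of $L_u$ and $L_v$. It is therefore zero, and $I=\cA$.
\end{proof}

The spectrum \eqref{eq:vacuumSpectrum} can be checked against the flow equations of Gies, Jaeckel and Wetterich~\cite{GJW}. In their basis, $s$ is the direction $\lambda_-=-\lambda_+$, $\lambda_\sigma=\lambda_{\rm VA}=0$. The Jacobian of their fish terms is block triangular there, with eigenvalues proportional to $(2-4N_cN_f,4,4,4)$. This agrees with \eqref{eq:vacuumSpectrum} for $N=2N_cN_f$.

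The condition $N\geq3$ cannot be dropped. For $N=2$ and $\cG=U(1)\times U(1)$, the space $\cA_{\rm vac}$ is spanned by the Thirring vertices $s_1,s_2$ of the two Weyl fields and one mixed vertex $w$. We have $s_1\circ s_2=0$, and $s_i\circ s_i=0$ because $2-2N$ vanishes for a single field. Since $L_{s_i}$ preserves the number of legs of each field, $s_i\circ w$ is a multiple of $w$, and by symmetry it is the same for both $i$. Thus $s_1-s_2$ spans an ideal.

\subsection{Spatial regulators at vanishing temperature}
\label{sec:spatial}

It is a familiar consequence of charge conservation that the density bubble vanishes at $T=0$ if frequencies are not regularised. As we now show, entire channels can then drop out of the fish diagrams. Let $X$ be a complex linear combination of $U(N)$ generators, acting on $V$ as an antisymmetric matrix. The vertex $Q\wedge X$ is proportional to $(\psi^\dagger\psi)(\psi^\dagger X\psi)$. We denote by $Z$ the space of all such vertices that lie in $\cA$, and set
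\begin{equation}
 Z_0=\{\,Q\wedge X\in Z\;:\;\hat X\cA_2=\hat X\cA_4=0\,\}\,.
\end{equation}

\begin{theorem}\label{thm:spatial}
Let $N\geq3$ and $\kappa_0=3\kappa_1\neq0$, and let $\cG$ be arbitrary. The channels $z$ with $z\circ\cA=0$ are exactly those in $Z_0$. The ideals of $\cA$ are exactly the subspaces of $Z_0$ and the subspaces containing $\cA\circ\cA$. Moreover, $\cA\circ\cA\supseteq Z^\perp$, and $\cA\circ\cA=Z_0^\perp$ if $\cA_2=0$.
\end{theorem}

\begin{proof}
The pairs $|Q\rangle$ and $|X\rangle$ are neutral and have spin zero, so $K$ annihilates them. Equation~\eqref{eq:wedge} then gives
\begin{equation}
 L_{Q\wedge X}=\frac{\kappa_1}{2}\sum_{m\neq m'}\Big[3X_{m'}Q_m-4(XQS_r)_{m'}(S_r)_m\Big]\,.
\end{equation}
The terms with $m=m'$ may be added, since they vanish by $S_rS_r=3/4$. The second sum then ends in the total spin $\hat S_r$, which annihilates $W$. Therefore
\begin{equation}\label{eq:ward}
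 (Q\wedge X)\circ x=\tfrac32\kappa_1\,\hat X\hat Q\,x\qquad\text{for all }x\in W\,.
\end{equation}
In particular, $Z\circ\cA_0=0$, and $z\in Z$ annihilates $\cA$ if and only if $z\in Z_0$.

On $W_0$ we now have $L_u=0$ and $L_v=8\kappa_1(4j-3+E_1)$. In units of $8\kappa_1$, the eigenvalues of $L_v$ on the traceless parts are $-3$ and $1$. On the two adjoints, and likewise on the two singlets, $L_v$ is a $2\times2$ matrix. By \eqref{eq:ward}, each of these matrices has a null vector $Q\wedge X$. The other eigenvalue is the trace, which by (E1) and (E3) is $N-1$ for the adjoints and $2N-1$ for the singlets. The last value is non-degenerate in $W_0$. Its eigenvector is the singlet orthogonal to $u$,
\begin{equation}
 e=v+\frac{3}{2N-1}\,u\,.
\end{equation}
On $W_0$ we have $L_e=M_e=L_v$. On the charged vertices, Eqs.~\eqref{eq:table} and \eqref{eq:M} give the following eigenvalues in units of $\kappa_1/(2N-1)$, with $W_2$ ordered as in (E2):
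\begin{equation}
\begin{array}{c|c|ccc}
 & W_4 & & W_2 & \\ \hline
 L_e & -24(4N-5) & -36(N-1) & \quad-36(N-1)\quad & 4(4N^2-7N+7)\\
 M_e & -24(4N-5) & -36N & -36 & 4(2N^2-8N-1)
\end{array}
\end{equation}
No entry vanishes for integer $N\geq3$. On $\cA$, both $L_e$ and $M_e$ thus have the kernel $Z$, and $L_e\cA=Z^\perp$. It follows that a channel which annihilates $\cA$ lies in $Z$, and hence in $Z_0$.

Let $I$ be an ideal that is not contained in $Z_0$. Then $I$ contains some $x\notin Z$, because by \eqref{eq:ward} an element of $Z\setminus Z_0$ generates a non-zero charged vertex. Since $M_ex\neq0$, some $w=x\circ y\in I$ has $\ip{e}{w}\neq0$. A polynomial in $L_u=\frac32\kappa_1\hat Q^2$ projects $w$ onto $\cA_0$, and a polynomial in $L_v$ then isolates $e$. So $e\in I$ and $I\supseteq Z^\perp$. From $\cA=Z\oplus Z^\perp$ and $Z\circ Z=0$ we obtain $I\supseteq\cA\circ\cA$. Conversely, all subspaces listed in the theorem satisfy \eqref{eq:ideal}.

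If $\cA_2=0$, the form $\ip{z}{x\circ y}$ is totally symmetric. Then $z$ is orthogonal to $\cA\circ\cA$ if and only if $z\circ\cA=0$.
\end{proof}

\subsection{Chemical potentials and masses}

With chemical potentials $\mu$ or masses $m$, the product keeps the form \eqref{eq:product}. However, $K$ is now a more general symmetric operator on pairs, invariant under $\cG$ and rotations. We call a kernel \textit{good} if it makes $\cA$ simple. Theorems~\ref{thm:simple} and~\ref{thm:spatial} identify the good kernels at $\mu=m=0$.

\begin{corollary}\label{cor:mu}
(a) If a rescaling of $K_k$ tends to a good kernel as $k\to\infty$ at fixed $T,\mu,m$, then $K_k$ is good for all sufficiently large $k$. No basis, even a scale-dependent one, then has a non-empty proper subsystem that is closed at all scales.

(b) If $K$ is real-analytic on a connected open set of parameters and good at one point, then it is good outside a closed set of measure zero.
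\end{corollary}

\begin{proof}
Condition \eqref{eq:ideal} is algebraic in $K$ and in the point $I$ of a complex Grassmannian. Grassmannians are projective varieties, so the kernels admitting an ideal of a given dimension form an algebraic set. Hence the kernels that are not good form the common zero set of finitely many polynomials. This set is closed and invariant under rescaling, which gives (a). For (b), one of the polynomials is non-zero at the good point. Composed with $K$, it is a non-zero analytic function, whose zeros have measure zero.
\end{proof}

By \eqref{eq:deltaSpatial}, part (b) applies at each scale to the spatial Litim regulator at $T>0$, with parameters $(T,\mu,m)$.

\subsection{Residual mixing}
\label{sec:residual}

When exact closure fails, one can still ask how small the feedback can be made. We answer this for $\cA_{\rm vac}$ with real couplings. The retained dressings determine the component of the vertex orthogonal to the discarded subspace $I$. The feedback is therefore measured by
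\begin{equation}
 \rho(I)=\max\big\{\ip{z}{x\circ y}\;:\;x\in I,\ z\in I^\perp,\ y\in\cA_{\rm vac},\ \|x\|=\|y\|=\|z\|=1\big\}\,.
\end{equation}
This quantity depends only on $I$, and it vanishes exactly for ideals. By total symmetry, $\rho(I)=\rho(I^\perp)$.

The natural scale for $\rho$ is $|\kappa|$. Indeed, the eigenvalues of $K$ are $\kappa$ times $4,0,-2,2$, so $\|x\circ y\|\leq24|\kappa|\,\|x\|\,\|y\|$. On the other hand $\|s\|\leq2N$, so the unit vector $\bar s=s/\|s\|$ has $\|\bar s\circ\bar s\|\geq\frac23|\kappa|$.

\begin{theorem}\label{thm:bound}
For $N\geq3$, any $\cG$ and any subspace $0\neq I\neq\cA_{\rm vac}$,
\begin{equation}
 \rho(I)\geq\frac{\min(4,N-2)}{138\,N}\,|\kappa|\,.
\end{equation}
If $\cA_{\rm vac}$ has dimension at least two and no component in the adjoint of $U(N)$, then $\rho(s^\perp)\leq7|\kappa|/N$.
\end{theorem}

\begin{proof}
Set $\nu=|\kappa|/\|s\|\geq|\kappa|/(2N)$. By \eqref{eq:vacuumSpectrum}, all eigenvalues of $L_{\bar s}$ have modulus at least $\min(4,N-2)\,\nu$. The eigenvalue $\theta$ of $\bar s$ is separated from the others by at least $N\nu$.

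Let $\Pi$ be the orthogonal projector onto $I$ or $I^\perp$, chosen such that $a=\|\Pi\bar s\|$ obeys $a^2\leq1/2$. The commutator $[L_{\bar s},\Pi]$ is block off-diagonal, and its norm is at most $\rho$. Furthermore,
\begin{equation}
 (L_{\bar s}-\theta)\,\Pi\bar s=[L_{\bar s},\Pi]\,\bar s\,.
\end{equation}
The part of $\Pi\bar s$ orthogonal to $\bar s$ has norm $a\sqrt{1-a^2}\geq a/\sqrt2$. Hence $a\leq\sqrt2\,\rho/(N\nu)\leq2\sqrt2\,\rho/|\kappa|$. For a unit vector $z$ in the range of $\Pi$, total symmetry now gives
\begin{equation}
 \min(4,N-2)\,\nu\leq\|\bar s\circ z\|
 \leq\|(\bar s-\Pi\bar s)\circ z\|+\|(\Pi\bar s)\circ z\|
 \leq\rho+24|\kappa|a\leq69\rho\,.
\end{equation}
This is the lower bound. For $I=s^\perp$, the quantity $\rho$ is the norm of $L_{\bar s}$ on $s^\perp$. Without an adjoint component, this is at most $12|\kappa|/\sqrt{3N(N+1)}<7|\kappa|/N$.
\end{proof}

\subsection{The four-quark vertex in QCD}

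Consider $N_f\geq2$ massless flavours and $N_c\geq3$ colours, with $\cG$ generated by $SU(N_c)$, $SU(N_f)_L\times SU(N_f)_R$, $U(1)_V$ and parity. The only generators $X$ that commute with the continuous symmetries are combinations of axial charge and quark number. The product of the two corresponding densities is odd under parity. Thus $Z$ is spanned by $u\propto(\bar q\gamma_0\gamma_5q)^2$. For the same reason, $\cA_{\rm vac}$ has no adjoint component. The axial charge of an allowed vertex is a multiple of $2N_f$. Hence $\cA_2=0$, and $\cA_4\neq0$ only for $N_f=2$.

For two flavours, $u$ acts non-trivially on the $U(1)_A$-breaking channels, and so $Z_0=0$. \textit{At $\mu=0$, the ten-channel flow of \cite{BLP2,Juggling} has no non-empty proper closed subsystem in any basis. This holds for covariant and spatial regulators, at every temperature and at every scale with $K\neq0$.} Corollary~\ref{cor:mu} gives the extension to finite density.

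For $N_f\geq3$, or if $U(1)_A$ is imposed, we have $Z_0=Z$. With a spatial regulator at $T=\mu=0$, the only non-trivial ideals are then $Z$ and $Z^\perp$. The channel $(\bar q\gamma_0\gamma_5q)^2$ cancels from the sum of all fish diagrams, and these diagrams do not contribute to the flow of $\ip{u}{\lambda}$. In NJL-type models, exactly one coupling thus splits off from the rest. In QCD, the gluonic diagrams may still connect the two parts. By \eqref{eq:deltaSpatial}, the splitting disappears at any $T>0$.

Finally, in the Lorentz-invariant vacuum, Theorem~\ref{thm:bound} fixes the scaling of the optimum,
\begin{equation}
 \frac{|\kappa|}{70\,N_cN_f}\leq\min_I\rho(I)\leq\frac{7|\kappa|}{2N_cN_f}\,.
\end{equation}
We have not tried to optimise the constants.

\section{Momentum-dependent vertices}
\label{sec:momenta}

Momentum-dependent tensors offer far more freedom in the choice of basis. In this section, we show that this freedom gives nothing beyond the mechanism known from the Landau gauge. We allow arbitrary temperature, chemical potentials and masses.

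\subsection{Setup and statement}

Let $V$ now be the index space of a multiplet of bosons or of fermions. A compact group $\cG$ acts on $V$ and on the momenta. In the vacuum, it acts on the latter as $SO(4)$ or $O(4)$. In a medium, it acts by spatial rotations, possibly together with reflections of space and time. A vertex is a continuous, $\cG$-covariant function $x(p)\in V^{\otimes4}$ of $p=(p_1,\dots,p_4)$, $\sum_ip_i=0$, with Bose or Fermi symmetry.

In the vacuum, we rotate the external momenta into the hyperplane of zero frequency. We call $p$ \textit{generic} if the $\vec p_i$ span $\mathbb R^3$ and have different lengths, and if, in a medium, no frequency vanishes. All generic $p$ have the same stabiliser $H\subseteq\cG$, even if permutations are admitted. A tensor basis at such a point is a basis of
\begin{equation}
 A=(V^{\otimes4})^H\,.
\end{equation}
Each element of $A$ is the value at $p$ of a compactly supported vertex. To see this, define the vertex on the orbit of $p$ by covariance, extend it continuously, and average over $\cG$ and permutations.

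With $q'=-p_1-p_2-q$, the fish diagrams give
\begin{equation}\label{eq:fish}
 (x\circ y)(p)=\int_qx(p_1,p_2,q,q')\,K_k(q,q')\,y(-q,-q',p_3,p_4)+\dots\,,\qquad
 K_k(q,q')=\tilde\partial_t\big[G(q)\otimes G(q')\big]\,.
\end{equation}
The dots stand for the five other ways to attach two external legs to $x$. We take $G$ and $\tilde\partial_tG$ to be locally bounded and continuous almost everywhere, so that \eqref{eq:fish} is continuous for compactly supported $x,y$.

Let $\Pi(q)$ be a $k$-independent, $H$-invariant projector onto the propagating components, such that $G(q)$ sees only $\Pi(q)V$. For quarks $\Pi=1$, and for Landau-gauge gluons it is the transverse projector. For non-zero spatial momenta we assume:
\begin{enumerate}
 \item[(A1)] $V$ has a non-degenerate $H$-invariant bilinear form, and each irreducible representation of $H$ in $V$ also occurs in $\Pi(q)V$.
 \item[(A2)] For any $q,q'$, there is a scale $k$ at which $K_k$ is continuous at $(q,q')$ and pairs the propagating components non-degenerately.
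\end{enumerate}
For quarks, (A1) holds with the propagator itself as the bilinear form. For gluons, $H$ acts on the Lorentz index at most by the reflection in the hyperplane of the momenta, and the transverse space contains both even and odd vectors. So (A1) holds again. Assumption (A2) holds for the usual regulators, which grow as a power of $k$ and dominate the two-point function for $k\to\infty$. In this limit $K_k$ becomes proportional to $G\otimes G$.

\begin{theorem}\label{thm:momentum}
Assume (A1) and (A2), and take a cutoff-independent tensor basis with arbitrary momentum dependence. If a non-empty set of dressings is closed at all scales, then these dressing functions determine the whole propagating part
\begin{equation}
 x_\perp(p)=\big[\Pi(p_1)\otimes\Pi(p_2)\otimes\Pi(p_3)\otimes\Pi(p_4)\big]\,x(p)
\end{equation}
of the vertex at every generic $p$.
\end{theorem}

\subsection{Proof}

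Let $\cI$ be the space of compactly supported vertices whose retained dressings vanish identically. By Section~\ref{sec:preliminaries}, it is an ideal at every scale. It is also stable under multiplication by invariant scalar functions. Define the subspace $I(p)=\{x(p):x\in\cI\}$ of $A$.

Suppose that some $x\in\cI$ has $x_\perp\neq0$ at a generic point. We show that $I(p)=A$ for all generic $p$. Every retained projection then vanishes on $A$, which contradicts the assumption that the set of dressings is non-empty.

\paragraph{Isolating one loop momentum.}
Let $p$, $P=(p_1,p_2,q,q')$ and $P'=(-q,-q',p_3,p_4)$ be generic, and let all six spatial momenta have different lengths. In the vacuum, $q$ is also taken in the hyperplane of zero frequency. Choose $k$ according to (A2). Take $x\in\cI$ and any vertex $y$, and multiply them by non-negative invariant bump functions $\chi,\chi'$ concentrated near the orbits of $P$ and $P'$.

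For narrow bumps, the different lengths exclude all terms of \eqref{eq:fish} except the one displayed. As the bumps shrink, the loop momentum is confined to points $\ell$ that are compatible with both orbits. Up to the exchange of the two internal lines, which gives an equal contribution, we have $\ell=gq=g'q$. Here $g\in\cG$ fixes $p_1,p_2$, and $g'\in\cG$ fixes $p_3,p_4$.

Thus $\ell$ has the same length as $q$ and the same scalar products with all $p_i$. In the vacuum, $q$ lies in the span of the $p_i$, and so $\ell=q$. In a medium, $g$ and $g'$ fix non-zero frequencies, so $\ell_0=q_0$, and the spatial scalar products again give $\ell=q$. We divide by $\int\chi\chi'>0$ and take the limit. Since $I(p)$ is finite-dimensional and hence closed,
\begin{equation}
 x(P)\,K_k(q,q')\,y(P')\in I(p)\,.
\end{equation}
The value $y(P')\in A$ is arbitrary. By (A2), this means
\begin{equation}\label{eq:move}
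 \phi\,\big[\Pi(q)\otimes\Pi(q')\big]\,I(p_1,p_2,q,q')\subseteq I(p_1,p_2,p_3,p_4)
 \qquad\text{for all }\phi\in\End_H(V\otimes V)\,,
\end{equation}
with the operators acting on the last two legs. We call the step from $P$ to $p$ a \textit{move}. By permutation symmetry, moves can be made on any pair of legs. From a generic configuration, a move is allowed for all new momenta outside the zero set of a non-trivial polynomial.

\paragraph{Generating all tensors at one point.}
Start at a generic point where $z=x_\perp\neq0$, and make five moves on the pairs $(12)$, $(34)$, $(14)$, $(23)$, $(12)$. The projectors in the first two moves turn $x$ into $z$.

The later projectors can be removed. By (A1), $\Pi(q)$ is non-zero in every matrix block of $\End_H(V)$, so $\sum_rf_r\Pi(q)g_r=1$ for suitable $f_r,g_r\in\End_H(V)$. We absorb $g_r$ in the previous $\phi$ on that leg and $f_r$ in the current one, and sum over $r$. At the final point $p^*$, the space $I(p^*)$ therefore contains $\phi_5\cdots\phi_1z$ for arbitrary intertwiners $\phi_i$ on the five pairs.

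These tensors span $A$. To see this, let $c\in V\otimes V$ be the inverse of the bilinear form in (A1). It identifies $A$ with the semisimple algebra $\End_H(V\otimes V)$, such that $c_{14}c_{23}$ is the identity. The first two moves are left and right multiplications. They generate a non-zero two-sided ideal, which contains a non-zero projector and hence an element with non-zero trace. This trace is the contraction of leg $1$ with leg $4$ and of leg $2$ with leg $3$. In the next two moves, we perform these contractions and insert $c$ in their place. The result is a non-zero multiple of the identity. The last move is a left multiplication and gives $I(p^*)=A$.

\paragraph{Reaching all points.}
If $I(P)=A$, then \eqref{eq:move} and $\sum_rf_r\Pi g_r=1$ give $I(p)=A$ after any move. The reverse of an allowed move is also allowed. Starting from any generic point, three moves on $(12)$, $(23)$ and $(34)$ assign new values to $p_1$, $p_2$ and $p_3$. They reach every configuration outside the zero set of a non-trivial polynomial. For two starting points, the sets reached in this way intersect. This remains true for Matsubara frequencies, since a non-zero polynomial cannot vanish on the whole frequency lattice. Any two generic points are thus connected by moves, and $I(p)=A$ for all of them. \hfill$\square$

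\subsection{Four-quark and four-gluon vertices}

For the four-quark vertex, $x_\perp=x$. Every non-empty closed set of dressings hence determines the complete vertex. One can omit dressings that are fixed by the others through crossing or other symmetries, but no further ones.

For the Landau-gauge four-gluon vertex, the transverse dressings are known to be closed~\cite{FMP,Cyrol}. Theorem~\ref{thm:momentum} shows that they form the smallest closed subsystem: every other non-empty one determines them at all generic momenta. For four-point vertices, this answers the question raised in \cite{Juggling}. Under (A1) and (A2), a tensor structure can decouple only if the propagators project it to zero.

\section{Summary \& Conclusions}
\label{sec:conclusions}

We have determined how far a change of tensor basis can disentangle the flow of a four-point vertex. For point-like interactions of $N\geq3$ massless Weyl fermions at $\mu=0$, Theorems~\ref{thm:simple} and~\ref{thm:spatial} list all ideals for every symmetry group. There are no non-trivial ones unless the density bubble vanishes. The exception occurs for spatial regulators at $T=0$, where the axial density channel cancels from the fish diagrams of $U(1)_A$-symmetric theories. The identity \eqref{eq:ward} behind this cancellation can also serve as a test of computer-generated flow equations. At finite density or mass, our point-like result is generic in the sense of Corollary~\ref{cor:mu}, and we have not determined the possible exceptional parameters. Theorem~\ref{thm:momentum} on momentum-dependent vertices has no such restriction.

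These statements concern linear changes of basis and closure for arbitrary values of the dressings. They are compatible with the observed dominance of single channels along physical trajectories. Where exact closure is excluded, a truncation has to be justified by the properties of such a trajectory or by a small parameter. In the vacuum, Theorem~\ref{thm:bound} shows that the best uniform suppression a basis can provide is of order $1/N$.

\appendix

\section{Eigenvalues of the contraction operators}
\label{app:spectrum}

Here we derive (E1)--(E3). We regard vertices as elements of the Grassmann algebra and set $b_0=\psi^\dagger\psi$ and $b_r=\psi^\dagger\sigma_r\psi$. Let $\Lambda_\mu$ be the adjoint of multiplication by $b_\mu$, so that $\Lambda_\mu b_\nu=2N\delta_{\mu\nu}$. Then
\begin{equation}
 E_0=\tfrac12\,b_0\Lambda_0\,,\qquad E_1=\tfrac12\,b_r\Lambda_r\,.
\end{equation}
Both operators are positive semi-definite, and they commute with $U(N)$ and with rotations.

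For (E1), we use $[\Lambda_0,b_0]=2N-d$ on polynomials of degree $d$. This is the standard $\mathfrak{sl}_2$ relation of the Lefschetz decomposition. Every quartic polynomial is a sum of terms $b_0^l\varphi$ with $\Lambda_0\varphi=0$ and $l=0,1,2$, and
\begin{equation}\label{eq:lefschetz}
 b_0\Lambda_0\,(b_0^l\varphi)=l\,(2N-3+l)\,b_0^l\varphi\,.
\end{equation}
So $E_0$ takes the values $0$, $N-1$ and $2N-1$. For $l=2$ the vertex is a multiple of $u$. For $l=1$ in $W_0$, we have $\varphi=\psi^\dagger X\psi$ with a traceless flavour matrix $X$, which is one copy of the adjoint.

For (E2), it suffices to consider charge $+2$. The range of $E_0$ consists of the vertices $b_0\varphi$, where $\varphi\in\Lambda^2V_+$ has spin zero and is symmetric in flavour. The eigenvalue is $N-1$ by \eqref{eq:lefschetz}. The range of $E_1$ consists of the vertices $b_r\varphi_r$, where $\varphi_r\in\Lambda^2V_+$ is antisymmetric in flavour and obeys $\hat S_a\varphi_r=\imag\epsilon_{arc}\varphi_c$. The two ranges are inequivalent representations of $U(N)$, so $E_0E_1=E_1E_0=0$. The operator $\Lambda_a$ contracts either the two fields in $b_r$, or one of them with a field in $\varphi_r$. In the second case, $-\sigma_r\sigma_a$ acts on each leg of $\varphi_r$. Hence
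\begin{equation}
 \Lambda_a(b_r\varphi_r)=2N\varphi_a-\big(2\delta_{ra}+2\imag\epsilon_{rac}\hat S_c\big)\varphi_r=(2N+2)\,\varphi_a\,,
\end{equation}
and the non-zero eigenvalue of $E_1$ is $N+1$.

For (E3), note that $N(P_0+P_1)$ contracts the flavour indices of a neutral pair and reinserts a Kronecker delta, without affecting the spins. On $W_0^{(0)}$ we split off the spin factor and write the flavour tensor as a polynomial of bidegree $(2,2)$ in commuting variables $\zeta,\bar\zeta\in\mathbb C^N$. Then $E_0+E_1=(\zeta\cdot\bar\zeta)(\partial\cdot\bar\partial)$. On $(\zeta\cdot\bar\zeta)^l$ times a traceless polynomial, this operator equals $l(N+3-l)$, i.e.\ $0$, $N+2$ and $2N+2$. On $W_0^{(1)}$ the variables anticommute, and \eqref{eq:lefschetz} with $2N$ replaced by $N$ gives $0$, $N-2$ and $2N-2$. By positivity, $E_0$ and $E_1$ vanish separately wherever their sum does.

\end{document}
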